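\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\f}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title[Classification of the Lie groups with all metrics complete]
{Classification of the Lie groups with all left-invariant semi-Riemannian metrics complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C22; Secondary 53C30, 53C50}

\begin{abstract}
We determine, in every dimension, the Lie groups whose left-invariant semi-Riemannian metrics are all geodesically complete. They are the groups of linear growth of Elshafei, Ferreira, S\'anchez and Zeghib, which we list, and two further families built on a Jordan block with imaginary eigenvalue. For instance, if $J=\R\ltimes\CC^2$ is defined by such a block, all left-invariant metrics are complete on $J\times E(2)$ and $J\times\mathrm{Heis}_3$, but not on $J\times E(3)$ or $J\times\mathrm{Heis}_5$. In the borderline cases, incomplete geodesics are produced by a Fermi acceleration with infinitely many stages in finite time.
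\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which Lie groups carry no incomplete left-invariant metric? Compact groups \cite{Marsden}, 2-step nilpotent groups \cite{Guediri} and the Euclidean group $E(2)$ \cite{BM} have this property. Elshafei, Ferreira, S\'anchez and Zeghib \cite{EFSZ} traced these examples to one sufficient condition, \emph{linear growth}: $\|\mathrm{Ad}_p\|$ is bounded by an affine function of the Riemannian distance from $p$ to the identity. Their main theorem verifies it for compact groups, 2-step nilpotent groups, certain semidirect products $K\ltimes\R^n$, and their subgroups and products. They ask whether this list is complete, and what happens for faster growth. In the opposite direction, Chaib and Ferreira \cite{CF}, continuing \cite{CFZ}, found an incomplete metric on each non-unimodular group of dimension 3, and asked about higher dimensions.

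We replace the sufficient condition by a classification. There are three steps:
\begin{enumerate}
\item Completeness is proved for an explicit list of Lie algebras, which goes beyond linear growth (Section \ref{s3}).
\item Solutions that blow up like a power of time exclude all Lie algebras outside a narrow class (Section \ref{s4}).
\item Two oscillatory mechanisms (Sections \ref{s5} and \ref{s6}) exclude the members of this class which are not in the list (Section \ref{s7}).
\end{enumerate}

\subsection{The classification}
Let $\f l=\f k\oplus\h$, where $\f k$ is compact semisimple and $\h$ is nilpotent of step at most 2. We consider Lie algebras
\begin{equation}\label{form}
\g=\f l\ltimes(V\oplus W),
\end{equation}
where $V\oplus W$ is abelian and any summand may be zero. The action on $V$ is by skew-symmetric maps. If $W\neq0$, each $y\in\f l$ acts on $W$ as $\sigma(y)D$, where $\sigma:\f l\to\R$ is a non-zero homomorphism and $\|e^{tD}\|=O(1+|t|)$. In that case we put $\f l_0=\ker\sigma$ and $\h_0=\h\cap\f l_0$.

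\begin{theorem}\label{main}
All the left-invariant semi-Riemannian metrics on a Lie group are complete if and only if its Lie algebra has the form \eqref{form} with one of the following properties:
\begin{itemize}
\item[(I)] $W=0$;
\item[(IIa)] $W\ne0$, $V=0$, and the coadjoint orbits of $\h_0$ have dimension at most $2$;
\item[(IIb)] $W\ne0$, $\h_0$ is abelian, and each element of $\f l_0$ acts on $V$ either as zero or invertibly.
\end{itemize}
\end{theorem}

Call a Lie algebra \emph{complete} if all its metrics are complete. Let $\f j=\R T\ltimes\CC^2$, where $T$ acts by a Jordan block with eigenvalue $i$.

\begin{corollary}\label{cor}
(1) Every non-unimodular Lie algebra has an incomplete metric.

(2) A connected Lie group has linear growth if and only if its Lie algebra is of type (I).

(3) The sum $\f j\oplus\f q$ is complete for $\f q=0$, $\f e(2)$, $\f{heis}_3$ and $\f{su}(2)\ltimes\CC^2$. It is not complete for $\f q=\f e(3)$, $\f{heis}_5$, $\f e(2)\oplus\f e(2)$ or $\f e(2)\oplus\f{heis}_3$.
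\end{corollary}

\subsection{Oscillatory incompleteness}
For an algebra \eqref{form}, a geodesic is incomplete only if the integral $s$ of $\sigma$ along it becomes unbounded. The forces coming from $W$ are of size up to $s^2$, but they oscillate like $e^{is}$, so they matter mainly near the turning points of $s$. Their effect depends on the phase of $s$ there, and this phase is very sensitive to the initial data. We prescribe it at each turning point by a nested intervals argument, a device familiar from oscillatory motions in celestial mechanics \cite{Moser}. Lemma \ref{ratio} also uses the idea of following a repelling slow curve, known from the theory of canards \cite{BCDD}. The proofs do not rely on results from these two sources.

\subsection{Prospects}
Metrics of all signatures are allowed throughout. The corresponding classification for a fixed signature, for instance the Lorentzian one, is not addressed here.

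\section{The Euler--Arnold equation}\label{s2}

A left-invariant metric amounts to a symmetric isomorphism $A:\g^*\to\g$, that is, to a non-degenerate quadratic form $H(\xi)=\frac12\xi(A\xi)$ on $\g^*$. By \cite{Arnold}, it is complete exactly when
\begin{equation}\label{EA}
\dot\xi=\xi\circ\ad_x,\qquad x=A\xi=dH_\xi,
\end{equation}
is complete. The function $H$ is a first integral.

On $\f j^*$ we use coordinates $\tau=\xi(T)$ and $\eta=(\eta_1,\eta_2)\in\CC^2$, and we always work on the coadjoint orbit
\begin{equation}\label{orbit}
\eta_1=e^{is},\qquad\eta_2=se^{is},\qquad s\in\R .
\end{equation}
There \eqref{EA} reads $\dot s=\partial_\tau H$, $\dot\tau=-\partial_sH$.

\begin{lemma}\label{extend}
Let $E\subset\g^*$ be a subspace. An injective linear map $A:E\to\g$ with $\xi(A\xi')=\xi'(A\xi)$ on $E$ extends to a symmetric isomorphism $\g^*\to\g$.
\end{lemma}
\begin{proof}
We are given a block row $(a\ \,b)$ of full rank, with $a$ symmetric. Take $t\,\mathrm{I}$ as the missing diagonal block. The Schur complement $a-bb^{\top}/t$ is invertible for large $t$, since $bb^\top$ is positive definite on $\ker a$.
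\end{proof}

\begin{lemma}\label{hered}
Completeness passes to quotients, and to subalgebras $\g'$ having a complement $\f m$ with $[\g',\f m]\subset\f m$. In particular, it passes to the generalized kernel $\g^0(y)$ of any $\ad_y$.
\end{lemma}
\begin{proof}
Identify the dual of the smaller algebra with the annihilator $E$ of the ideal, or of $\f m$. Extend a given form on $E$ to $\g^*$ by an orthogonal sum, with $AE=\g'$ in the second case. Then $E$ is invariant under \eqref{EA} and carries the given equation. For $\g^0(y)$, use the Fitting decomposition $\g=\g^0(y)\oplus\g^1(y)$.
\end{proof}

The next lemma is a simple case of the method of Kozlov and Furta \cite{KF}.

\begin{lemma}\label{balance}
Give integer weights $w_i$ to the variables of a polynomial system $\dot y=F(y)$. Suppose that each monomial of $F_i$ has weight at most $w_i+1$, and let $F_i^0$ be the part of weight $w_i+1$. If $\dot y=F^0(y)$ has a solution $y_i=c_it^{-w_i}$ which is unbounded as $t\to0^+$, then $F$ is incomplete.
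\end{lemma}
\begin{proof}
With $y_i=t^{-w_i}z_i$ and $t=e^\theta$, we obtain a polynomial system
\[dz_i/d\theta=w_iz_i+F_i^0(z)+O(t),\qquad dt/d\theta=t,\]
with an equilibrium at $(c,0)$. Its unstable manifold is not tangent to $\{t=0\}$. So it contains an orbit with $t>0$, along which $z\to c$ as $t\to0$.
\end{proof}

\section{Completeness of the algebras in Theorem \ref{main}}\label{s3}

\subsection{A general estimate}
Let $\g$ be as in \eqref{form}. A nilpotent algebra of skew-symmetric maps is abelian, so $[\h,\h]$ is central in $\g$. Write $\g=\f b\oplus\f a$, where $\f a=[\h,\h]\oplus V\oplus W$ and $\f b$ is the sum of $\f k$ and a subspace of $\h$. We use a $\f k$-invariant norm on $\f b$.

Along a solution of \eqref{EA}, put $u=\sigma(x)$ and $s=\int_0^tu$, with $s=0$ if $W=0$. The restriction of $\xi$ to $[\h,\h]\oplus V$ has constant norm, and $\xi|_W=\xi(0)\circ e^{sD}$. The $\f k$-component of $x$ preserves the norm of $L=\xi|_{\f b}$, while the other components have brackets in $\f a$. Hence
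\begin{equation}\label{growth}
\tfrac{d}{dt}\|L\|\le C\,\|\xi|_{\f a}\|\,\|x\|\le C(1+|s|)\|\xi\|.
\end{equation}
By Gronwall's lemma, \emph{a solution defined on a bounded interval $[0,t_*)$ extends if $s$ is bounded}. This settles type (I).

\subsection{Types (IIa) and (IIb)}
\begin{proposition}\label{suff}
The algebras of types (IIa) and (IIb) are complete.
\end{proposition}
\begin{proof}
We bound $s$ on $[0,t_*)$, with constants depending on the solution. Choose $T\in\f b\cap\h$ with $\sigma(T)=1$, and put
\[\tau=\xi(T),\qquad L_0=\xi|_{\f b\cap\f l_0},\qquad \Lambda=1+|s|+\|L_0\|,\qquad Y=A\sigma .\]
As $\f l_0$ commutes with $W$, the argument for \eqref{growth} gives $\dot\Lambda\le C(|\tau|+\Lambda)$. Moreover $2H=\sigma(Y)\tau^2+O(|\tau|\Lambda+\Lambda^2)$. If $\sigma(Y)\ne0$, it follows that $|\tau|\le C\Lambda$, and we are done.

So assume $\sigma(Y)=0$. Let $X=X_{\f k}+X_\h\in\f l_0$ be the $\f b$-component of $Y$, and let $\omega$ be the constant 2-form $\xi([\cdot,\cdot])$ on $\h$. By the symmetry of $A$,
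\[u=\xi(Y)=\xi(X)+O(1+|s|).\]
If $y$ lies in the radical of $\omega|_{\h_0}$, then $\frac d{dt}\xi(y)=u\,\omega(T,y)$, so $\xi(y)=O(1+|s|)$.

\emph{Type (IIb).} Suppose that $X$ acts as zero on $V$. Then $X_{\f k}$ lies in a compact direct factor of $\g$, so $\xi(X_{\f k})$ is bounded. Thus $u=O(1+|s|)$, which suffices. If $X$ acts invertibly, an automorphism $e^{\ad_v}$ with $v\in V$ removes the $V$-component of $Y$. Then $Y-X_{\f k}$ commutes with $\f l_0$. So the first term of $x=\tau Y+O(\Lambda)$ preserves $\|L_0\|$, and $\dot\Lambda\le C\Lambda$.

\emph{Type (IIa).} Here $\xi|_{\f k}$ is bounded. If $X_\h$ is in the radical of $\omega|_{\h_0}$, again $u=O(1+|s|)$. Otherwise choose $X_1\in\h_0$ with $\omega(X_\h,X_1)=1$. By hypothesis, $X_\h$, $X_1$ and the radical span $\h_0$. Put $p=\xi(X_\h)$, $q=\xi(X_1)$ and $\Sigma=1+|s|+|p|$. In an adapted basis, all coordinates of $\xi$ other than $\tau,q$ are $O(\Sigma)$. Thus $u=p+O(1+|s|)$ and, for a constant $\beta$,
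\[H=\tau u+\tfrac\beta2q^2+O(|q|\Sigma+\Sigma^2),\quad \dot p=-\beta q+O(\Sigma),\quad\dot q=\tau+O(|q|+\Sigma).\]
Let $z=\sqrt{1+s^2}/|p|$ and $w=-\beta q/p$. Fix $z_0>0$ such that $2/3\le u/p\le2$ when $z\le z_0$. In this region, eliminating $\tau$ by means of $H$ gives
\[\dot p/p=w+O(1),\quad\dot z=-wz+O(1),\quad \dot w=-\Big(1-\frac p{2u}\Big)w^2+O(1+|w|).\]
In particular $-2w^2-C\le\dot w\le C$.

When the solution enters the region, $\dot z\le0$, so $w\ge-C$. Then $w$ stays bounded below, and $\dot z$ bounded above, for a definite time. So a visit to the region which reaches $z_0/2$ and returns to $z_0$ takes a definite time, and there are only finitely many such visits. Near $t_*$, therefore, either $z\ge z_0/2$ throughout or $z\le z_0$ throughout. In the first case $u=O(1+|s|)$. In the second, $w$ is bounded above, so $p$ is bounded. In both cases $s$ is bounded.
\end{proof}

\section{Structure of complete Lie algebras}\label{s4}

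\subsection{Composition factors}
\begin{lemma}\label{typeR}
If $\g$ is complete, its Levi factor is compact, and each composition factor of its adjoint representation has an invariant Euclidean product.
\end{lemma}
\begin{proof}
Suppose that $\xi\circ\ad_y=\xi\ne0$, and choose $A$ with $A\xi=y$. Then $-\xi/t$ solves \eqref{EA}; this is the idempotent criterion of \cite{BM}. So no $\ad_y$ has a non-zero real eigenvalue, and the Levi factor is compact. By Lie's theorem, $\g$ then acts on each irreducible module by $\chi\,\mathrm I$ plus skew-symmetric maps, for some character $\chi$.

Take a counterexample of least dimension and a minimal ideal $\z$. By Lemma \ref{hered}, $\z$ is the only factor with $\chi\ne0$, and it is abelian. If $\chi(y)\neq0$, the generalized eigenspaces of $\ad_y$ with imaginary eigenvalues give a subalgebra complementary to $\z$. Passing to a quotient, $\g=\f u\ltimes\z$ with $\f u\subset\R\,\mathrm I\oplus\f{so}(\z)$.

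Give $\f u$ an invariant Euclidean product with $\|\chi\|=1$. Take $2H=\|\xi|_{\f u}\|^2-\|\xi|_\z\|^2$. The set where $\xi|_{\f u}=\tau\chi$ and $\|\xi|_\z\|=\tau$ is invariant, and $\dot\tau=\tau^2$ on it. This is a contradiction.
\end{proof}

Consequently, in a complete algebra the nilradical $\n$ consists of all the $\ad$-nilpotent elements, since these act trivially on the composition factors.

\subsection{The nilradical}
\begin{proposition}\label{nil}
If $\g$ is complete, then $[\n,[\n,\g]]=0$.
\end{proposition}
\begin{proof}
Take a counterexample of least dimension. Considering quotients, we see that $\z=[\n,[\n,\g]]$ is a minimal ideal. So $[\n,\z]=0$, and $\z$ has an invariant Euclidean product.

\emph{Case 1: $\ad_y^2\ne0$ for some $y\in\n$.} Choose $\xi_0\in\g^*$ such that, with $\xi_k=\xi_0\circ\ad_y^k$, we have $\xi_2\ne0$. Put $\zeta=\xi_0|_\z$ and
\[\f i=[\n,\g]+\R y,\qquad\f m=\{v\in\n:[v,y]\in\z\}.\]
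Then $\z\subset\f i\subset\f m$ are ideals, with $[\f m,\g]\subset\f i$ and $[\f m,\f i]\subset\z$.

We claim that $\dim\g/\f m<\dim\f i$. The map
\[v\mapsto([v,y]\bmod\z,\ \zeta\circ\ad_v|_\z)\]
takes values in $\f i/\z\times\zeta^\perp$, which has dimension $\dim\f i-1$. It suffices to show that each $v$ in its kernel lies in $\n$. The $\g^1(v)$-component of $y$ lies in $\z$. So the $\g^0(v)$-component $y_0$ lies in $\n$ and satisfies $\ad_{y_0}^2=\ad_y^2$. This operator maps $\g^1(v)$ into $\z\cap\g^1(v)\subset[v,\z]$, where $\zeta$ vanishes. Hence it is non-zero on $\g^0(v)$, which is therefore a counterexample too. By minimality $\g^0(v)=\g$, that is, $v\in\n$.

Now $\xi_2$ lies in the annihilator $\f m^\circ$, and $y\in\f i\cap\ker\xi_1$. By the claim and Lemma \ref{extend}, there is a metric with $A\f m^\circ\subset\f i\cap\ker\xi_1$ and $A\xi_2=y$. By symmetry, $A\f i^\circ\subset\f m$ and $A\xi_1\in\f m$.

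Split $\g^*=E_0\oplus E_1\oplus E_2$ with $E_2=\f i^\circ$, $E_1\oplus E_2=\z^\circ$ and $\xi_k\in E_k$. Give $E_k$ the weight $k$. The filtration $\g^*\supset\z^\circ\supset\f i^\circ\supset0$ is preserved by $\g$, and $\f m$ maps each term into the next. So \eqref{EA} satisfies the weight condition of Lemma \ref{balance}. Its leading part has the solution $\xi_0-2\xi_1/t+2\xi_2/t^2$, a contradiction.

\emph{Case 2: $\ad_y^2=0$ for all $y\in\n$.} For $y,v\in\n$ we have $\ad_y\ad_v=-\ad_v\ad_y=\frac12\ad_{[y,v]}$. By the Jacobi identity, $\n$ is 2-step nilpotent. Choose $y,v$ with $w=[y,v]$ not central in $\g$. Choose $\zeta\in\z^*$ which is non-zero on $[\g,w]$, and which vanishes on $w$ if $w\in\z$. This is possible because $\g$ acts on $\z$ by skew-symmetric maps.

Extend $\zeta$ to $\xi_0\in\g^*$ vanishing on $y,v,w$. Let $e\in\z$ be dual to $\zeta$, so that $\xi_0\circ\ad_e=0$. The forms $\xi_0$, $\xi_y=\xi_0\circ\ad_y$, $\xi_v=\xi_0\circ\ad_v$ and $\vartheta=\xi_y\circ\ad_v$ are independent. The last three vanish on the independent vectors $e,v,w,y$. By Lemma \ref{extend}, some metric sends $\xi_0,\xi_y,\xi_v,\vartheta$ to $e,v,w,y$, respectively. For $\xi=\xi_0+a\xi_y+b\xi_v+c\vartheta$, equation \eqref{EA} becomes
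\[\dot b=a,\qquad\dot a=c,\qquad\dot c=a^2-bc+2b .\]
With weights $1,2,3$ for $b,a,c$, the leading part has the solution $b=6/t$. Lemma \ref{balance} gives a contradiction.
\end{proof}

\subsection{Jordan blocks}
\begin{lemma}\label{jj}
The algebra $\f j\oplus\f j$ is not complete.
\end{lemma}
\begin{proof}
Use primes for the second factor, and take
\[H=\tfrac12(\tau^2-\tau'^2)-\mathrm{Im}(\eta_2\overline{\eta_2'})+|\eta_1|^2+|\eta_1'|^2 .\]
The potential is $2-ss'\sin(s-s')$. The diagonal $s=s'$, $\tau=-\tau'$ is invariant, and $\ddot s=s^2$ on it.
\end{proof}

\begin{proposition}\label{structure}
A complete Lie algebra is either of type (I), or has the form \eqref{form} with these two properties: $\f l_0$ annihilates no non-zero vector of $V$, and $\R\ltimes_DW$ has $\f j$ as a quotient.
\end{proposition}
\begin{proof}
Let $\g=\f k\ltimes\f r$ be a Levi decomposition, and $\h$ a Cartan subalgebra of the centralizer $\f r^{\f k}$. Let $M'$ be the Fitting complement of $\h$ in $\f r^{\f k}$. Put $M=[\f k,\f r]\oplus M'$ and $\f l=\f k\oplus\h$. Then $\g=\f l\oplus M$ and $M=[\f l,M]\subset\n$. By Proposition \ref{nil}, $M$ is abelian. So $\h$ is a quotient of $\g$, and has step at most 2 by the same proposition.

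Let $\f t$ be a Cartan subalgebra of $\f k$, and $\f c=\f t\oplus\h$. Decompose $M_\CC$ into generalized weight spaces $M_\lambda$ of $\f c$, with weights $i\lambda$, where $\lambda$ is real. If $\lambda\ne0$ and $y\in\ker\lambda$, Proposition \ref{nil} for $\g^0(y)$ gives $[y,M_\lambda]=[y,[M_\lambda,\f c]]=0$. So each $y\in\f c$ acts on $M_\lambda$ as $\lambda(y)(i+N_\lambda)$, with $N_\lambda$ nilpotent.

If $\lambda|_{\f t}\ne0$, then $N_\lambda=0$. These weight spaces generate $[\f k,\f r]_\CC$ under $\f k$. Hence $\h$ acts semisimply on $[\f k,\f r]$, and $\f l$ preserves a Euclidean product there. The weights on $M'$ are non-zero characters of $\f l$. If all the $N_\lambda$ vanish, $\g$ is of type (I).

If $N_\lambda^2\neq0$, take $2H=\tau^2-\|\eta\|^2$ on the quotient $\R\ltimes M_\lambda$. For a suitable null solution, $\dot s=\|\eta(s)\|\ge c(1+s^2)$, which blows up. So $N_\lambda^2=0$. By Lemma \ref{jj}, the weights with $N_\lambda\ne0$ are multiples of one of them, $\sigma$. Let $W$ collect the weight spaces of $M'$ with $\lambda\in\R\sigma$, and let $V$ be the sum of $[\f k,\f r]$ and the remaining ones.
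\end{proof}

\section{Acceleration by kicks}\label{s5}

This section treats the failure of (IIa). The equation to be studied is
\begin{equation}\label{six}
s^{(6)}=s^2\sin2s .
\end{equation}
The substitution $s(t_0+d\theta)=\pm Sx(\theta)$ turns it into $x^{(6)}=\delta Sx^2\sin2Sx$, with $\delta=d^6$. At a \emph{turning point}, where $x'=0$ and $y=x''\ne0$, put
\[\kappa=\delta Sx^2\int_0^\infty\sin(2Sx+Sy\theta^2)\,d\theta=\frac{\delta x^2}2\sqrt{\frac{\pi S}{|y|}}\,\sin\Big(2Sx\pm\frac\pi4\Big).\]
This quantity rescales like $x^{(5)}$.

\begin{lemma}\label{phase}
Let $0$ be a turning point of $x$. Let $P$ be the quintic with the same $4$-jet at $0$ and with $P^{(5)}=x^{(5)}(0)+\kappa$. Suppose that on $[0,\vartheta]$, $\vartheta\le2$, we have $\|x\|_{C^4}\le M$ and $|x'|+|x''|\ge1/M$, and that $x'\ne0$ in the interior. Then $\|x-P\|_{C^4[0,\vartheta]}\le C_M\delta$.
\end{lemma}
\begin{proof}
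It suffices to compare the fourth derivatives at $\vartheta$. By Taylor's formula,
\[x^{(4)}(\vartheta)=x^{(4)}(0)+\vartheta x^{(5)}(0)+\delta S\,\mathrm{Im}\int_0^\vartheta(\vartheta-\theta)x^2e^{2iSx}\,d\theta .\]
Split the integral with a cut-off near $0$ which depends only on $M$.

Near $0$, substitute $x=x(0)+yw^2/2$. This change of variable is bounded in $C^3$. We obtain $e^{2iSx(0)}\int_0^{w_1}\alpha(w)e^{iSyw^2}dw$, where $\alpha$ is bounded in $C^2$, $\alpha(0)=\vartheta x(0)^2$ and $w_1\ge c\vartheta$. Integration by parts shows that replacing $\alpha$ by $\alpha(0)$, and then $w_1$ by $\infty$, costs $O(1/S)$. So this part contributes $\vartheta\kappa+O(\delta)$.

Away from $0$, $|x'|$ can be small only near $\vartheta$. In that case $|x'(\theta)|=|x'(\vartheta)|+(\vartheta-\theta)k(\theta)$ there, with $k\ge c$ bounded in $C^1$. So $(\vartheta-\theta)/x'$ and its total variation are bounded. One integration by parts shows that this part contributes $O(\delta)$.
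\end{proof}

\begin{proposition}\label{kick}
Equation \eqref{six} is incomplete.
\end{proposition}
\begin{proof}
Suppose not. For all large $n$ we construct nested compact intervals $I_n$ of solutions, and continuous functions $t_n,d_n$ on $I_n$ with $0.87^n\le d_n\le0.97^n$. We require that $t_n$ is a turning point, and that $|s(t_n)|$ has range $[8^n,8^n+\pi]$. Rescale at $t_n$ with $S=8^n$, $d=d_n$ and $x(0)<0$. We also require, at $\theta=0$,
\begin{equation}\label{box}
13\le\tfrac89y\le14,\quad4.7\le\frac{x'''}y\le5,\quad11\le\frac{x^{(4)}}y\le13,\quad|x^{(5)}-\kappa|\le C_0 .
\end{equation}
For the first value of $n$ this is just a choice of initial data.

As $n\to\infty$, we have $\delta\to0$ and $\delta\sqrt S\ge(0.87^6\sqrt8)^n\to\infty$. Hence $P^{(5)}=2\kappa+O(1)$ takes very large values of both signs on $I_n$. So there is a subinterval on which the first positive zero $r$ of $P'$ has range $[0.88,0.96]$. Put $b=rx'''(0)/y\in[4,5]$ and $c=r^2x^{(4)}(0)/y\in[8,12]$. Then
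\begin{align*}
P(r)-P(0)&=yr^2\big(\tfrac3{10}+\tfrac b{15}+\tfrac c{120}\big),&-P''(r)&=y\big(3+b+\tfrac c6\big),\\
-rP'''(r)&=y(12+5b+c),&-r^2P^{(4)}(r)&=y(24+12b+3c).
\end{align*}
These quintics lie in a compact family with non-degenerate critical points at $0$ and $r$ and none in between. By Lemma \ref{phase} and continuation, $x$ is $O(\delta)$-close to $P$ in $C^4$ up to its next turning point, at $r+O(\delta)$. This defines $t_{n+1}$ and $d_{n+1}=t_{n+1}-t_n$.

By \eqref{box}, $P(r)-P(0)<8.5$ if $r=0.88$, and $P(r)-P(0)>9.2$ if $r=0.96$. So $|s(t_{n+1})|$ has range $[8^{n+1},8^{n+1}+\pi]$ on some subinterval $I_{n+1}$. Up to $o(1)$, the first three quantities in \eqref{box} become
\[\frac{3+b+c/6}{3/10+b/15+c/120},\qquad\frac{12+5b+c}{3+b+c/6},\qquad\frac{24+12b+3c}{3+b+c/6}.\]
Checking the four corners $(b,c)$ shows that they lie in $[13.1,13.7]$, $[4.8,4.9]$ and $[11.5,12]$. Finally, apply Lemma \ref{phase} backwards from the new turning point, with $\vartheta=1/2$. It bounds $x^{(5)}-\kappa$ there by an absolute constant, which fixes $C_0$.

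For a solution in $\bigcap I_n$, the times $t_n$ are bounded and $|s(t_n)|\to\infty$.
\end{proof}

\begin{corollary}\label{heis}
Let $\g=\h\ltimes\CC^2$, where $\h$ is 2-step nilpotent and acts through $\sigma$ as in $\f j$. If $\h_0$ has a coadjoint orbit of dimension at least $4$, then $\g$ is not complete.
\end{corollary}
\begin{proof}
Passing to a quotient, the bracket of $\h$ is $\omega(\cdot,\cdot)Z$, with $Z$ central and $\omega|_{\h_0}$ of rank at least 4. Write $\h_0=F\oplus F_1\oplus F_0\oplus\R Z$. Here $F,F_1$ are symplectic and $\omega$-orthogonal, $\dim F=4$, and $F_0\oplus\R Z$ is the radical. Choose $T$ with $\sigma(T)=1$ and $\omega(T,F\oplus F_1)=0$.

Let $p_1,q_1,p_2,q_2$ be Darboux coordinates for $\xi|_F$, and $y_k=\xi|_{F_k}$. Take
\[H=\tau p_1+q_1p_2+\tfrac12q_2^2+\|y_0\|^2+\|y_1\|^2+\xi(Z)^2+U(\eta),\]
\[U=\tfrac12\mathrm{Re}\,\eta_2^2-\tfrac12\mathrm{Im}(\eta_1\eta_2)-\tfrac14\mathrm{Re}\,\eta_1^2-c|\eta_2|^2+c'|\eta_1|^2,\]
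where $c=\|\omega(T,\cdot)|_{F_0}\|^2$. Scaling the norm we get $c<1/2$, and then $H$ is non-degenerate for large $c'$.

The conditions \eqref{orbit}, $\xi(Z)=1$, $y_1=0$ and $y_0=s\,\omega(T,\cdot)$ define an invariant set. On it, the successive derivatives of $s$ are $p_1,-p_2,q_2,q_1,\tau$ and $s^2\sin2s$. Proposition \ref{kick} applies.
\end{proof}

\section{Acceleration by slow passages}\label{s6}

The failure of (IIb) leads to perturbations of the Hamiltonian
\[\tau(p+as\cos s)-\ph\cos\ph+s^2,\]
with conjugate pairs $(s,\tau)$ and $(\ph,p)$. We shall alternate two motions. In one, $s$ lingers near a critical point of $s\cos s$ while $\ph$ grows. In the other, $s$ catches up with $\sqrt\ph$.

\begin{proposition}\label{slow}
Let $\g$ be a Lie algebra, and $K,\nu$ constants. Suppose that for each $a\ge1$ and each small $\eps>0$, some metric on $\g$ has the following property for all large $S$. Whenever
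\[S/2\le s^0\le2S,\qquad S^2\le\ph^0\le2S^2,\qquad|\ph^0\cos\ph^0-(s^0)^2|\le\eps S^2,\]
there is a solution of \eqref{EA} carrying smooth functions $s,\ph,\tau$ of time. These depend continuously on $(s^0,\ph^0)$, together with their derivatives, and start at $s^0,\ph^0,S$, with $\dot s(0)=0$. Writing $u=\dot s$, $p=u-as\cos s$ and $\bar s=\max_{[0,t]}|s|$, they satisfy
\begin{equation}\label{model}
\begin{gathered}
\dot\ph=\tau,\qquad|\dot\tau+a(\cos s-s\sin s)\tau|\le K(\tau+\bar s),\\
|\tau u-\ph\cos\ph+s^2|\le K\eps(\ph+\bar s^2),\\
|\dot p+\ph\sin\ph|\le K\eps(\ph+\bar s^2)+K|u|,
\end{gathered}
\end{equation}
for as long as
\begin{equation}\label{valid}
t\le\eps,\qquad\tau>0,\qquad\int_0^t(1-\cos\nu s)\,\tau\,dt\le\eps\ph .
\end{equation}
Then $\g$ is not complete.
\end{proposition}

The proof takes up this section. We assume that all solutions are global. We choose, in this order, a small absolute constant $\beta>0$, a small $\eps$, a large $a$ and a large $S$. The constants $C,c>0$ depend only on $K$ and $\beta$, unless a subscript says otherwise.

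\subsection{Rescaling}
Multiply time by $S$, and divide $\tau,u,p$ by $S$. Call a piece of solution \emph{admissible} if it lasts at most $S^{0.59}$, satisfies \eqref{valid} and $\bar s\le2S$, and
\[\tau\ge S^{-0.4},\qquad|s-S|\le S^{0.8},\qquad|\ph-(1+\beta)S^2|\le S^{1.8}.\]
Put $f(s)=a(s/S)\cos s$ and $g(\ph)=1-(1+\beta)\cos\ph$. On an admissible piece, $f=a\cos s+o(1)$ in $C^2$ as $S\to\infty$, and $\dot\tau/\tau=-f'(s)+O(S^{-0.6})$. The last error has integral $o(1)$, so we can remove it by multiplying $\tau$ by a factor $1+o(1)$. We keep the name $\tau$ for the result. Then
\begin{equation}\label{star}
\begin{gathered}
\dot s=u=p+f(s),\qquad\dot\tau=-f'(s)\tau,\qquad\dot\ph=(1+o(1))\tau,\\
\tau u=-g(\ph)+O(\eps),\qquad\dot p=-g'(\ph)+O(\eps).
\end{gathered}
\end{equation}
The lemmas below concern admissible pieces. Admissibility is checked in \S\ref{s6end}.

The zeros of $g$ are simple, with a common value $\gamma$ of $|g'|$. Fix $\delta\in(0,\beta)$ such that, for small $\eps$, we have $0.99\gamma\le|\dot p|\le1.01\gamma$ when $\ph$ lies in $N=\{|g|\le\delta\}$. Outside $N$, we have $c\le\tau|u|\le C$.

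Since $\frac d{dt}(\tau u)=\tau\dot p$, each passage through a component of $N$ contains exactly one zero of $u$. This \emph{turning point} is a simple zero, so it depends continuously on the solution. An \emph{arc} is the piece between two consecutive turning points, and its \emph{length} is the variation of $s$ on it. \emph{Rising} arcs ($u>0$) occupy short $\ph$-intervals around $2\pi\mathbb Z$. They alternate with \emph{falling} arcs.

\subsection{Estimates on arcs}
\begin{lemma}\label{arc}
Consider an arc, or an initial or final part of one, of length $\Delta$. Let $U=\max|u|$ on it. Then $U\le C(a+\sqrt\Delta)$, and the duration is at most $C(a+U)$.
\end{lemma}
\begin{proof}
We have $|\dot p|\le C$, and $|p|\le2a$ at a turning point. If $|p|$ reaches $P\ge8a$, then $|u|\ge P/4$ during a time $cP$, so $\Delta\ge cP^2$. For the duration, use $|\dot p|\ge c$ in $N$ and $\dot\ph\ge c/U$ outside $N$.
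\end{proof}

\begin{lemma}\label{adiab}
On a time interval where $|p|\ge1.1a$, we have $\max\tau\le C\min\tau$. On a chain of arcs of lengths at most $\Delta$, followed possibly by an unfinished one, $\tau\ge c_a(1+\Delta)^{-1/2}$.
\end{lemma}
\begin{proof}
Such an interval lies in one arc, and $c\le u/p\le2$ on it. Moreover
\[\Big|\frac d{dt}\log\frac{\tau u}p\Big|=\Big|\frac{f\dot p}{up}\Big|\le\frac{Ca|\dot p|}{p^2}.\]
The integral of the right-hand side is at most $C$ on each passage through $N$, where $p$ is monotone. The same holds outside $N$, where $dt\le C|p|\,d\ph$.

The lower bound holds outside $N$ by Lemma \ref{arc}. A passage through $N$ consists of at most two intervals with $|p|\ge1.1a$, and one of duration at most $Ca$. On the latter, $|\dot\tau/\tau|\le2a$.
\end{proof}

Call a turning point \emph{special} if it is a maximum of $s$ with $s\equiv-0.1$, or a minimum with $s\equiv0.1$, modulo $\pi$. Its \emph{inner} side is the direction of time in which $\tau$ increases. This is the future or the past according to the class of $s$ modulo $2\pi$. Let $\Delta_{\rm in}$ be the length of the adjacent arc on that side, and $\Delta_{\rm out}$ the length of the other one.

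\begin{lemma}\label{ratio}
At a special turning point, one of the following holds.
\begin{enumerate}
\item The solution is \emph{trapped}: on the whole inner side, $s$ stays within $0.01$ of the segment of length $2.5$ which the inner arc starts to describe.
\item $\Delta_{\rm out}\ge1000(1+\Delta_{\rm in})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The four cases differ by reflections of time and of $s$. So consider a maximum at time $0$, with $s=\pi-0.1$ modulo $2\pi$. The inner side is the future. Put $\tau_0=\tau(0)$ and $B=a^2/\gamma$.

While $s\in[\pi-2.6,\pi-0.1]$, we have $f'\le-0.09a$, and $\dot u=f'u+\dot p$ gives $|u|\le C/a$. Suppose that $\tau\geq1$ at some time during this stage. From then on $\tau$ grows at an exponential rate at least $ca$, and $|u|\le C/\tau$. So $s$ moves by at most $C/a$, and the solution is trapped.

Otherwise $|\tau u|\le C/a$ during this stage, so $\ph$ stays in $N$. Then $p=-f(s)+O(1/a)$ decreases until $s=\pi-2.6$. While $|p|\le a/2$ we have $f'\le-0.85a$, so $\tau$ is multiplied by at least $e^{0.8B}$. In particular $\tau_0\le e^{-0.8B}$.

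As long as $\ph$ remains in this component of $N$, $\tau$ keeps increasing until $p=-0.99a$. Between this value and $p=-1.1a$, it loses at most a factor $e^{0.12B}$. Now consider a maximal interval of the inner arc on which $|p|\geq1.1a$. It cannot begin in the final component of $N$, where $\dot p>0$. So it begins either in the first component, with $\tau\ge e^{0.68B}\tau_0$, or outside $N$, with $\tau\ge c/a$. Lemmas \ref{arc} and \ref{adiab} and the bound $|u|\le C/\tau$ give
\[\Delta_{\rm in}\le Ca^2+Ce^{-1.36B}\tau_0^{-2}.\]

Backwards in time, $p$ increases from $p(0)\ge0.99a$. Until $p=1.1a$ we have $\tau\le e^{0.12B}\tau_0$, which keeps $\ph$ in $N$. By Lemma \ref{adiab}, $\tau\le Ce^{0.12B}\tau_0$ when $\ph$ leaves $N$. At that moment $|u|\ge c/\tau$. So Lemma \ref{arc} gives
\[\Delta_{\rm out}\ge c\,e^{-0.24B}\tau_0^{-2}.\]
As $\tau_0^{-2}\ge e^{1.6B}$, (2) follows for large $a$.
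\end{proof}

Consider a family of solutions over a compact interval, with a continuously varying arc. We say that it \emph{sweeps $b$ after an arc of size $\Delta$} if the final value of $s$ on the arc has range $[b-10,b+10]$, and the length of the arc is always within $20$ of $\Delta$.

\begin{corollary}\label{gear}
Let a family sweep $b$ after an arc of size $\Delta\ge100$. Let $\Delta'\ge100$ lie in $[\Delta/10,10\Delta]$. Then a subfamily sweeps $b\pm\Delta'$ after the next arc, of size $\Delta'$. The sign is the direction of that arc.
\end{corollary}
\begin{proof}
Follow the next arc until it ends or its length reaches $\Delta'+30$. The length so obtained is continuous on the family. The family contains special turning points of both kinds. By Lemma \ref{ratio}, the length is less than $\Delta'-20$ for one kind, and equals $\Delta'+30$ for the other. Apply the intermediate value theorem.
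\end{proof}

\subsection{Slow passage near a maximum of $f$}
\begin{lemma}\label{kepler}
Let $b$ be a local maximum point of $f$. Let a family sweep $b$ after a rising arc of size $100$, which ends at $\ph=\ph_0$. Let $\ph_1\equiv\pi$ modulo $2\pi$, with $\ph_1-\ph_0\asymp S^{7/4}$. Then a subfamily sweeps $b+100$ after the first rising arc beyond $\ph_1$, of size $100$. This takes time $O(S^{7/12})$, and $|s-b|\le Ca^{-2/3}$ for $\ph_0+3\le\ph\le\ph_1$.
\end{lemma}
\begin{proof}
Put $\tau=a^{1/3}R$ and $s-b=a^{-2/3}v$. While $|s-b|\le3.1$, \eqref{star} gives the Kepler-like system
\[\frac{dR}{d\ph}=kv,\quad\frac{dv}{d\ph}=-\frac m{R^2},\qquad\tfrac1{100}\le k\le2,\quad|m-1+\cos\ph|\le2\beta,\]
with $m>0$ on falling arcs. We use four facts.

(i) If $v$ has constant sign on an interval of length $\ell\ge3$, then $\max R\ge c_0\ell^{2/3}$ there, with $c_0$ absolute. By symmetry, take $v\ge0$, so that $R$ increases. Consider the points $\psi$ in the first half of the interval with $m\ge0$ on $[\psi,\psi+1]$. They fill an absolute proportion of it. All integrals of $m$ starting at such a $\psi$ are non-negative. So $v(\psi)\ge\int_\psi m/R^2\ge(\max R)^{-2}\int_\psi m$, where the integrals run to the end of the interval. Integrating in $\psi$ proves (i). Fix $0<R_1<\min(c_0/2,1/6)$.

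(ii) On an interval where $v$ has constant sign and $R\ge R_1$, $v^2$ varies by at most $600/R_1$. Indeed $|d(v^2)|\le600\,|dR|/R^2$.

(iii) There is an absolute $\rho\in(0,1)$ such that, if $v(\psi)=0$ and $R(\psi)\ge R_1$, then $R$ stays within a factor 2 of $R(\psi)$ on $[\psi-2\rho,\psi+2\rho]$. Choose $\beta$ small compared with $\rho^2$. Integrating $m/R^2$ shows that $v>0$ on $[\psi-2\rho,\psi-\rho]$ and $v<0$ on $[\psi+\rho,\psi+2\rho]$. Applying this to a putative next zero, we see that $v<0$ from $\psi+\rho$ on, as long as $R\ge R_1$.

(iv) Within $\ph$-distance $2\pi$ of an arc of length at least 80, we have $\tau\le Ca$. Indeed $|ds/d\ph|\le3/\tau^2$ forces $\tau\le1$ somewhere on the arc, and $|d\tau/d\ph|\le2a$.

Restrict to a subfamily, with parameter $r\in[0,1]$, on which $s(\ph_0)$ goes from $b$ to the next special value $b+\pi-0.1+o(1)$, staying between the two. By Lemma \ref{ratio}, the solution $r=1$ is trapped. Let $I$ be the closed set of parameters for which
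\[|s-b|\le3.1\ \text{ on }[\ph_0,\ph_1],\qquad R\ge R_1\ \text{ on }[\ph_0+3,\ph_1].\]
By (i), $1\in I$.

Let $r\in I$. If $v$ vanished on $[\ph_0,\ph_0+3]$, then (iii) and (i) would give $R\ge c(\ph_1-\ph_0)^{2/3}$ near $\ph_0$, against (iv). In particular $0\notin I$. So $R(\ph_0+3)\ge c_0$, and $R$ increases up to the first zero $\psi\le\ph_1$ of $v$, if there is one. It stays above $c_0/2$ up to $\psi+\rho$, and decreases afterwards. By (i), the time needed to reach $\ph_1$ is $O((\ph_1-\ph_0)^{1/3})$. By (ii), $|s-b|\le Ca^{-2/3}$ on $[\ph_0+3,\ph_1]$ if $\psi$ exists, and $0<s-b<3.06$ if it does not.

Thus the only inequality defining $I$ which can be an equality is $R(\ph_1)\ge R_1$. Let $[r_0,1]$ be the component of $1$ in $I$. At $r_0$ we have $R(\ph_1)=R_1$ and $v(\ph_1)<0$. This solution reaches $s=b-3.1$ before $\ph_1+1$. Otherwise, since $m\ge1$ there, we would get $R(\ph_1+1)\le R_1-1/(200R_1^2)<0$.

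Hence there is a largest $r_1\in(r_0,1)$ for which the falling arc through $\ph_1$ ends at the special value $b-\pi+0.1+o(1)$. For $r\ge r_1$, it ends within $3.1$ of $b$. At $r_1$ this arc is the inner one, and its length exceeds $2.9$. By Lemma \ref{ratio}, the next arc goes beyond $b+120$. At $r=1$, the next arc ends below $b+4$. So a subinterval of $[r_1,1]$ sweeps $b+100$. On it, $\psi$ exists by (i) and (iv), which gives the last assertion.
\end{proof}

\subsection{Proof of Proposition \ref{slow}}\label{s6end}
Let $\Phi_n$ be the multiple of $2\pi$ nearest to $(1+\beta)n^8$. The local maximum points of $s\cos s$ are $2\pi k+o(1)$, and the return times of a rotation have bounded gaps. So we can choose such points $b_n$ with
\[|b_n-n^4|\le C_{\eps,\nu},\qquad\cos\nu b_n\ge1-\eps/4 .\]
Suppose that a family sweeps $b_n$ after the rising arc through $\Phi_n$, of size 100. We find a subfamily which does the same for $n+1$, working at the scale $S=n^4$.

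Consider the $4k+1$ signed lengths
\[100,\ -200,\ 400,\ \dots,\ -\ell,\ M,\ -\ell,\ \dots,\ 400,\ -200,\ 100,\qquad\ell=50\cdot4^k .\]
Their sum is $M-\frac43\ell+\frac{200}3$. It equals $b_{n+1}-b_n\asymp S^{3/4}$ for suitable $k$ and $M\in[2\ell,10\ell]$. Realize the first length by Lemma \ref{kepler}, with $\ph_1=\Phi_{n+1}-(4k+1)\pi$, and the others by Corollary \ref{gear}. This gives the subfamily.

To start the induction at a large $n$, take $\ph^0=\Phi_n+\arccos\frac1{1+\beta}$ and $s^0\in[b_n-10,b_n+10]$. The proof of Lemma \ref{kepler} needs the preceding arc only for the trapping and for bounds on $\tau$. Both hold here, because the rescaled $\tau(0)$ is $1$.

We check admissibility. Each arc was followed only up to a length $O(S^{3/4})$. By Lemmas \ref{arc}, \ref{adiab} and the proof of Lemma \ref{kepler}, every piece used at stage $n$ lasts $O(S^{7/12})$ and satisfies
\[\tau\ge c_aS^{-3/8},\qquad s=S+O(S^{3/4}),\qquad\ph=(1+\beta)S^2+O(S^{7/4}).\]
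In the original time, stage $n$ lasts $O(S^{-5/12})=O(n^{-5/3})$. So the total time is less than $\eps$ if the first $n$ is large. On the selected solutions, $1-\cos\nu s\le\eps/3$ outside a $\ph$-set of measure $O(\log S)$, if $a$ is large. So the finished stages contribute at most $\eps\ph/2$ to the integral in \eqref{valid}, and the current stage contributes $o(\ph)$. All the conditions thus hold with room to spare. By continuity, no piece ceases to be admissible while it is being followed.

A solution common to all the nested families has $s$ unbounded on $[0,\eps]$. This contradiction proves the proposition. \qed

\section{End of the proof of Theorem \ref{main}}\label{s7}

In this section $W=\CC^2$ is the module that defines $\f j$, and $\eta$ is as in \eqref{orbit}.

\subsection{Two kinds of models}
\begin{lemma}\label{nilmodel}
Let $\f c$ be 2-step nilpotent. Let it act on $W$ through $\sigma$, and on $\CC$ by $i\lambda$, where $\lambda$ and $\sigma$ are independent. If $\f c_0=\ker\sigma$ is not abelian, then $\f c\ltimes(\CC\oplus W)$ is not complete.
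\end{lemma}
\begin{proof}
Passing to a quotient, the bracket of $\f c$ is $\omega(\cdot,\cdot)Z$, with $\omega|_{\f c_0}\ne0$. Choose $X\in\f c_0$ with $\lambda(X)=1$ and $\omega(X,\f c_0)\neq0$. Choose $T,X_1$ so that $(T,X,X_1)$ is dual to $(\sigma,\lambda,\omega(X,\cdot))$. Write the common kernel of these three forms as $F\oplus\R Z$.

Let $\tau,p,q$ be the values of $\xi$ on $T,X,X_1$. Put $y=\xi|_F$, and let $P$ be the complex coordinate of $\xi|_\CC$. The form
\[H=\tau(p+a\,\mathrm{Re}\,\eta_2)-q\,\mathrm{Re}\,P+\eps\|y\|^2+|P|^2+\|\eta\|^2+\xi(Z)^2\]
is non-degenerate. For $\xi(Z)=1$ and $P=e^{i\ph}$, equation \eqref{EA} gives
\begin{gather*}
\dot s=u=p+as\cos s,\qquad\dot\ph=\tau,\qquad\dot p=-q\sin\ph+\cos\ph,\\
\dot y=u\,\omega(T,\cdot)+O(1+\|y\|),\qquad\dot q=\tau+u\,\omega(T,X_1)+O(\|y\|),\\
\dot\tau=-a(\cos s-s\sin s)\tau-2s+O(1+\|y\|).
\end{gather*}
Start with $y=0$, $q=\ph$ and $u=0$. Then $y=O(\bar s)$ and $q=\ph+O(\bar s)$ for $t\le1$. Together with the conservation of $H$, this gives \eqref{model}. Proposition \ref{slow} applies with $\nu=0$.
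\end{proof}

\begin{lemma}\label{cptmodel}
Let $\g=(\R T\oplus\f u)\ltimes(U\oplus W)$, where $\f u$ acts trivially on $W$. Then $\g$ is not complete in each of these cases:
\begin{enumerate}
\item $U=\CC^2$, $\f u=\f u(1)\oplus\f u(1)$ or $\f u(2)$, and $T$ acts trivially on $U$;
\item $\f u=\f{so}(3)$, $U$ is irreducible of odd dimension at least $3$, and $T$ acts trivially on $U$;
\item $\f u=\f{so}(3)$, $U$ is the complexification of a module as in (2), and $T$ acts on $U$ as $i\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\nu=0$ in cases (1) and (2). Write $L=\xi|_{\f u}$ and $P=\xi|_U$, and identify $U$ with $U^*$. In case (1), take
\begin{gather*}
X=\mathrm{diag}(i,0),\qquad X_1=\mathrm{diag}(0,i),\\
v_0=e_2,\qquad P_0=e_1+ie_2,\qquad Q_0=L(X_1)P(e_1).
\end{gather*}
In the other cases, let $X,X_1,X_2$ be a standard basis of $\f{so}(3)$, and $v_0$ a real unit vector with $Xv_0=0$. Take $P_0=v_0+X_1v_0/\|X_1v_0\|^2$ and $Q_0=L(X_1)P(v_0)$. In case (3), add $L(X_2)P(iv_0)$ to $Q_0$, and replace $T$ by $T+\nu X$.

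Put $L_0=P_0\circ\ad_{v_0}|_{\f u}$. In all cases $Q_0$ is $\ad_T$-invariant, and
\begin{equation}\label{cos}
Q_0\big((L_0,P_0)\circ e^{\ph\,\ad_X}\big)=-\cos\ph .
\end{equation}
Choose a bilinear form $Q=Q_0+\eps Q_1$ such that $Q(L,\cdot)\ne0$ whenever $L\neq0$ and $L(X)=0$. This is possible since $\dim\f u\le\dim U$. In case (3) we take $Q_1=0$, so $Q$ is always $\ad_T$-invariant. Let
\[H=\tau\big(L(X)+P(v_0)+a\,\mathrm{Re}\,\eta_2\big)+Q(L,P)+c'\|P\|^2+\|\eta\|^2 .\]
Completing the squares in $P$ and $\eta$ leaves
\[\tau L(X)-\tfrac14a^2\tau^2-\|\tau v_0+Q(L,\cdot)\|^2/4c'.\]
So $H$ is non-degenerate for large $c'$. The Casimir function $\|P\|^2$ does not affect \eqref{EA}.

Put $p=L(X)+P(v_0)$ and $\dot\ph=\tau$. Let $Q'$ be the derivative of $Q$ along $\xi\mapsto\xi\circ\ad_X$. Then
\begin{gather*}
\dot s=u=p+as\cos s,\qquad\dot p=-Q'+O(1+|u|),\\
\dot\tau=-a(\cos s-s\sin s)\tau-2s+O(\tau).
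\end{gather*}
Write $(L,P)=(\tilde L,\tilde P)\circ e^{\ad_{\ph X+sT}}$. The vector $\tilde P$ moves with bounded speed in its $\f u$-orbit. In case (3) it thus remains real if it starts real. Since $e^{\ad_{\ph X+sT}}v_0=e^{i\nu s}v_0$, we get
\[\tfrac d{dt}\tilde L=\tau\cos(\nu s)\,\tilde P\circ\ad_{v_0}+O(\|\tilde L\|).\]
Start with $\tilde P=P_0$ and $\tilde L=\ph L_0+O(aS)$, the correction being chosen so that $u=0$. Under \eqref{valid}, Gronwall's lemma gives $\tilde P=P_0+O(\eps)$ and $\tilde L=\ph(L_0+O(\eps))$. By \eqref{cos},
\[Q=-\ph\cos\ph+O(\eps\ph),\qquad Q'=\ph\sin\ph+O(\eps\ph).\]
For large $S$, the implied constants do not depend on $a$ or $\eps$. As $\tau u+Q+s^2$ is constant, \eqref{model} holds, and Proposition \ref{slow} applies.
\end{proof}

\subsection{Reduction to the models}
\begin{proposition}\label{reduce}
Let $\g$ have the form \eqref{form}, with the two properties in Proposition \ref{structure}. If neither (IIa) nor (IIb) holds, then $\g$ is not complete.
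\end{proposition}
\begin{proof}
We use Lemma \ref{hered} repeatedly. First, we may assume $W=\CC^2$. If $V=0$, apply Corollary \ref{heis} to $\g/\f k$. So let $V\ne0$, and put $\f c=\f t\oplus\h$ and $\f c_0=\f c\cap\f l_0$.

Call a $\f c$-invariant subspace $U\subset V$ \emph{good} if each real root plane of $\f k$ either preserves $U$ or maps it into $U^\perp$. Let $\f k_U$ be the stabilizer of a good $U$ in $\f k$. Then $(\f k_U\oplus\h)\ltimes(U\oplus W)$ has the invariant complement $\f k_U^\perp\oplus U^\perp$, so we may pass to this subalgebra.

If $U$ is a $\f c$-invariant plane, the compression map $\f k\to\f{so}(U)$ is $\f t$-equivariant, and $\f t$ acts trivially on its target. So every root plane maps $U$ into $U^\perp$, and we may pass to $\f c\ltimes(U\oplus W)$. If $\h_0$ is not abelian, choose such a plane with a weight that is non-zero on $\f c_0$, and apply Lemma \ref{nilmodel}.

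Now let $\h_0$ be abelian, and divide by $[\h,\h]$. The image of $\f l_0$ in $\f{so}(V)$ contains a non-zero singular element. Suppose that this image has rank 1. It is not one-dimensional, since it annihilates no vector. So it is $\f{so}(3)$, and it has a zero weight. An irreducible $\f l$-submodule with that weight gives a quotient as in case (2) or (3) of Lemma \ref{cptmodel}.

Suppose finally that the rank is at least 2. We claim that there is a good $U$ which is the sum of two weight planes, with weights $\lambda,\mu$ independent on $\f c_0$. If $V$ is reducible, such planes can be chosen in different irreducible summands. Then all root planes map $U$ into $U^\perp$.

If $V$ is irreducible, let $E$ be the complex irreducible module $V_\CC$ when $V$ is of real type, and $V$ itself otherwise. Choose $\lambda,\mu$ in the Weyl orbit of the highest weight, independent on $\f c_0$. Their weight spaces are lines. Define $U$ by $U_\CC=E_{\pm\lambda}\oplus E_{\pm\mu}$ in the real case, and by $U=E_\lambda\oplus E_\mu$ otherwise. A root vector can have a non-zero compression to $U$ only if its root is $\pm(\lambda-\mu)$ or, in the real case, $\pm(\lambda+\mu)$. Such root vectors preserve $U$, because $2\lambda\pm\mu$ and $2\mu\pm\lambda$ are too long to be weights. This proves the claim.

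The image $\f u$ of $\f k_U\oplus\h_0$ in $\f{so}(U)=\f{so}(4)$ contains a Cartan subalgebra. So it is $\f u(1)\oplus\f u(1)$, $\f u(2)$ or $\f{so}(4)$. Some $T\in\f c$ with $\sigma(T)=1$ acts trivially on $U$, so we obtain the quotient $\f j\oplus(\f u\ltimes\R^4)$. The first two possibilities are case (1) of Lemma \ref{cptmodel}. In the third, the subalgebra $\f j\oplus\f e(3)$ fixed by a reflection of $\R^4$ has an invariant complement, and case (2) applies.
\end{proof}

\subsection{Conclusion}
Section \ref{s3} proves that the conditions of Theorem \ref{main} are sufficient. Propositions \ref{structure} and \ref{reduce} prove that they are necessary.

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from Lemma \ref{typeR}, and part (3) from Propositions \ref{suff} and \ref{reduce}.

For (2), let $\g$ be of type (I), and let $p(t)$ be a unit speed curve starting at the identity. Then $\xi\circ\mathrm{Ad}_{p(t)}$ satisfies the first inequality in \eqref{growth}, with $\|x\|=1$, and its restriction to $\f a$ has constant norm. This gives linear growth. Conversely, if $G$ has linear growth, then so does $G\times G$, and $\g\oplus\g$ is complete; both facts are proved in \cite{EFSZ}. By Lemma \ref{jj}, $\f j$ is not a quotient of $\g$. By Proposition \ref{structure}, $\g$ is of type (I).
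\end{proof}

\end{document}
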